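\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pdeg}{pdeg}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title{ZETA FUNCTIONS AND STABLE BUNDLES ON SINGULAR CURVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an integral projective curve with planar singularities over $\Fq$. We prove that the Harder--Narasimhan formula for the number of stable vector bundles of rank $r$ and fixed determinant of coprime degree holds on $X$ modulo $q-1$ (after inverting $r!$), with the zeta function of effective Cartier divisors in place of the Weil zeta function. This gives a closed formula for the Euler characteristic of the moduli space in every rank and characteristic. Over $\CC$ it is the $SU(r)$ Casson invariant of the monodromy, a non-abelian form of the theorem of Campillo, Delgado and Gusein-Zade. In rank two we prove the formula for arbitrary singularities. An example shows that planarity cannot be omitted in rank three.
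\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an integral projective curve over $\Fq$, possibly singular. Z\'{u}\~{n}iga-Galindo \cite{Zu} studied the zeta function that counts the effective Cartier divisors of $X$. Moyano-Fern\'{a}ndez and Z\'{u}\~{n}iga-Galindo \cite{MZ} obtained its local factors from a universal zeta function, determined by the semigroup of values. At a planar singularity the limit $q\to1$ of this function is the zeta function of the monodromy, by a theorem of Campillo, Delgado and Gusein-Zade \cite{CDG}. In \cite{MZ} they asked for an explanation of this fact, and for the meaning of the limit at a non-planar singularity such as $\CC[\![t^{3},t^{4},t^{5}]\!]$. For plane curves, Gorsky and N\'{e}methi \cite{GN} have since related the series to link Floer homology, and Kivinen, Oblomkov and Wyss \cite{KOW} have explained the limit through symmetric powers of the analytic Milnor fibre.

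All of this concerns sheaves of rank one. The zeta function of a smooth curve also counts the stable bundles of every rank, by the formula of Harder and Narasimhan \cite{HN}, \cite{DR}, \cite{Za}. Their argument does not carry over to a singular curve, because the destabilizing subsheaves of a vector bundle need not be locally free. The computations we know of treat special curves, chiefly nodal ones (see e.g.\ \cite{Wu}, \cite{Mo}, \cite{Das}).

In this paper we show that the zeta function of Cartier divisors governs bundles of every rank at $q=1$. Let $N_{X}(r,\Lambda)$ be the moduli space of stable vector bundles of rank $r$ and determinant $\Lambda$, where $d=\deg\Lambda$ is prime to $r$. Let $\Delta_{X}$ be the centred numerator of the zeta function (Definition \ref{defDelta}), and let $\lambda_{r,d}$ be the Harder--Narasimhan formula at $q=1$ (Definition \ref{deflambda}). If the singularities of $X$ are planar, we prove that
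\[
\#N_{X}(r,\Lambda)(\Fq)=\lambda_{r,d}(\Delta_{X})\quad\text{in }\ZZ[1/r!]/(q-1)
\]
(see Theorem \ref{main}). It follows that
\[
\chi\left(N_{X}(r,\Lambda)\right)=\lambda_{r,d}(\Delta_{X})
\]
over any algebraically closed field (Corollary \ref{euler}). Over $\CC$ this number is the Lefschetz number of the monodromy on the moduli space of a nearby smooth curve (Theorem \ref{monodromy}). Such Lefschetz numbers are the $SU(r)$ Casson invariants introduced by Frohman \cite{Fr} for fibred knots.

In rank two we need no hypothesis on the singularities. The Euler characteristic is then $\frac{1}{2}\Delta_{X}^{\prime\prime}(1)$, as in Casson's formula for knots (Theorem \ref{ranktwo}). In this sense the limit in \cite{MZ} is an Alexander polynomial even for curves that cannot be smoothed. The analogy stops in rank three, already for $\CC[\![t^{3},t^{4},t^{5}]\!]$ (see Section \ref{examples}).

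The proof uses the wall-crossing for pairs of Thaddeus \cite{Th} (for higher rank on smooth curves see \cite{MR}), with generic parabolic weights as in \cite{BH}. On a singular curve each wall has additional terms, coming from sheaves that are not locally free. The new point is that these cancel modulo $q-1$, because of Eisenbud's periodicity for matrix factorizations \cite{Ei}. The argument needs no tameness. It does not determine the number of points itself, and we do not know whether the full weight polynomial of $N_{X}(r,\Lambda)$ is an equisingularity invariant.

\section{The Alexander Polynomial of a Singular Curve}

\begin{remark}[Conventions and Notation]
(1) A curve is a geometrically integral projective curve $X$ of arithmetic genus $g\geq1$, over a finite or algebraically closed field, with a smooth rational point $x_{0}$. It is planar if all its local rings have embedding dimension at most two.

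\noindent(2) The degree of a torsion-free sheaf $F$ is $\chi(F)-(1-g)\rk F$. A subsheaf is saturated if the quotient is torsion-free. Stability of a vector bundle is tested on all saturated subsheaves, locally free or not.

\noindent(3) For a variety, $\chi$ is the Euler characteristic with compact supports.
\end{remark}

Let $r\geq2$ and $\Lambda\in\Pic^{d}(X)$, with $\gcd(r,d)=1$. Stable torsion-free sheaves of rank $r$ and degree $d$ have a projective moduli space, also in families (see \cite{Si}, \cite{La}). The locally free ones with determinant $\Lambda$ form a locally closed subscheme $N_{X}(r,\Lambda)$. Over a finite field its rational points are the isomorphism classes of such bundles.

Let $\Div^{n}(X)$ be the variety of effective Cartier divisors of degree $n$. Over $\Fq$ we put $h=\#\Pic^{0}(X)$ and
\[
D_{n}=\#\Div^{n}(X)(\Fq)=\sum_{L\in\Pic^{n}(X)}\frac{q^{h^{0}(L)}-1}{q-1}.
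\]
Since $h^{0}(L)=n+1-g$ for $n>2g-2$, the zeta function of \cite{Zu} has the form
\[
\sum_{n\geq0}D_{n}T^{n}=\frac{P_{X}(T)}{(1-T)(1-qT)},
\]
where $\deg P_{X}\leq2g$, $P_{X}(0)=1$ and $P_{X}(1)=h$. If $X$ is Gorenstein, in particular if it is planar, Serre duality gives $P_{X}(T)=q^{g}T^{2g}P_{X}(1/qT)$.

\begin{definition}
\label{defDelta}For a curve over $\Fq$, let $\Delta_{X}(T)$ be the reduction of $T^{-g}P_{X}(T)$ modulo $q-1$. For a curve over an algebraically closed field, let
\[
\Delta_{X}(T)=T^{-g}(1-T)^{2}\sum_{n\geq0}\chi\left(\Div^{n}(X)\right)T^{n}.
\]
\end{definition}

In both cases $\Delta_{X}$ is a Laurent polynomial. For Gorenstein $X$ it is invariant under $T\mapsto T^{-1}$, and so it can be written as
\begin{equation}
\Delta(T)=\sum_{i=0}^{g}c_{i}z^{2i},\qquad z^{2}=T-2+T^{-1},\label{conway}
\end{equation}
with $c_{g}=1$. For an arbitrary curve we define $c_{1}$ to be the coefficient of $(T-1)^{2}$ in the Taylor expansion of $\Delta_{X}$ at $1$. This agrees with (\ref{conway}).

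Over $\CC$, decomposing a divisor according to its support gives
\begin{equation}
\Delta_{X}(T)=T^{-g}(1-T)^{2-\chi(X_{\mathrm{reg}})}\prod_{x\in\mathrm{Sing}X}\chi\left(Z(T,\cO_{x})\right).\label{product}
\end{equation}
Here $\chi(Z(T,\cO_{x}))$ is the universal zeta function of \cite{MZ} at $q=1$. It depends only on the semigroup of values of $\cO_{x}$, and for a planar germ it is the zeta function of the monodromy (\cite{CDG}, \cite[Theorem 2]{MZ}).

\section{The Harder--Narasimhan Formula at $q=1$}

Let $\Delta$ be a Laurent polynomial of the form (\ref{conway}). We write $[n]=t^{n}-t^{-n}$, we denote by $\{y\}$ the fractional part of $y$, and we set
\[
B_{n}=\frac{\Delta(t)\Delta(t^{3})\cdots\Delta(t^{2n-1})}{[1]^{2}[2]^{2}\cdots[n-1]^{2}\,[n]},
\]
\[
H_{r,d}(\Delta,t)=\frac{[1]}{\Delta(t)}\sum_{r_{1}+\dots+r_{k}=r}(-1)^{k-1}\prod_{i=1}^{k}B_{r_{i}}\prod_{i=1}^{k-1}\frac{t^{(r_{i}+r_{i+1})(2\{(r_{1}+\dots+r_{i})d/r\}-1)}}{[r_{i}+r_{i+1}]}.
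\]
The sum runs over the compositions of $r$. Each term is a product of $r-1$ values of $\Delta$ and of a rational function of $t$ with a pole of order $2r-2$ at $t=1$.

The formula of Harder and Narasimhan \cite{HN}, \cite{DR}, in the closed form found by Zagier \cite{Za} (recalled in \cite[Section 2]{MR}), states that for a \emph{smooth} curve over $\Fq$
\begin{equation}
\#N_{X}(r,\Lambda)(\Fq)=t^{(r^{2}-1)(g-1)}H_{r,d}\left(T^{-g}P_{X}(T/t),\,t\right),\qquad t^{2}=q.\label{HN}
\end{equation}
The right side is a polynomial in the coefficients of $P_{X}$ and $q^{\pm1}$, divided by factors $q^{j}-1$.

\begin{definition}
\label{deflambda}For $\gcd(r,d)=1$ we put $\lambda_{r,d}(\Delta)=\lim_{t\to1}H_{r,d}(\Delta,t)$.
\end{definition}

These limits were studied by Frohman \cite{Fr} and by Boden and Nicas \cite{BN}. The proof of Theorem \ref{main} will show again that they exist, and that they have coefficients in $\ZZ[1/r!]$. By the shape of the terms, $\lambda_{r,d}$ is a form of degree $r-1$ in $c_{0},\ldots,c_{r-1}$. For instance, $H_{2,1}=(\Delta(t^{3})-\Delta(t))/[1][2]$, and one finds
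\[
\lambda_{2,1}=c_{1},\qquad\lambda_{3,1}=\lambda_{3,2}=c_{1}^{2}+2c_{0}c_{2}.
\]

\section{Extensions and Matrix Factorizations}

In this section and the next, $X$ is a curve over $\Fq$. For coherent sheaves $Q$ and $F$, the sheaf $\mathcal{E}xt^{1}(Q,F)$ has finite support, and the map
\begin{equation}
\Ext^{1}(Q,F)\longrightarrow\bigoplus_{x}\Ext_{\widehat{\cO}_{x}}^{1}(\widehat{Q}_{x},\widehat{F}_{x})\label{local}
\end{equation}
is onto, because $H^{2}$ vanishes on $X$. We call the image of an extension its \emph{local class}.

Let $F$ and $Q$ be torsion-free, and let $0\to F\to E\to Q\to0$ be an extension. Whether $E$ is locally free depends only on the local class. If it is, $\det E$ is a subsheaf of the constant sheaf $\det F_{\eta}\otimes\det Q_{\eta}$, where $\eta$ is the generic point. The completed stalks of this subsheaf, and hence $\det E$, are also determined by the local class.

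\begin{definition}
We denote by $u_{\Lambda}(Q,F)$ the number of local classes of extensions $0\to F\to E\to Q\to0$ with $E$ locally free and $\det E\cong\Lambda$.
\end{definition}

The description of $\det E$ shows that, for $F,Q$ of rank one and line bundles $L,L^{\prime}$,
\begin{equation}
u_{\Lambda\otimes L\otimes L^{\prime}}(Q\otimes L,F\otimes L^{\prime})=u_{\Lambda}(Q,F).\label{twist}
\end{equation}
If $F\oplus Q$ is not locally free, the classes counted are non-zero. Then $\Fq^{\times}$ acts freely on them, and $q-1$ divides $u_{\Lambda}(Q,F)$.

\begin{lemma}
\label{symmetry}If $X$ is planar, then $u_{\Lambda}(Q,F)=u_{\Lambda}(F,Q)$ for all torsion-free sheaves $F$ and $Q$.
\end{lemma}

\begin{proof}
We work at one singular point. Its completed local ring is $\cO=S/(f)$, with $S$ regular of dimension two and $f$ reduced. Let $K$ be the total ring of fractions of $\cO$. The modules $F_{K}$ and $Q_{K}$ are free, say of ranks $n-\rho$ and $\rho$. It is enough to find a bijection between the classes with free middle term in $\Ext^{1}(Q,F)$ and in $\Ext^{1}(F,Q)$ that preserves the lattice $\det E\subset\det F_{K}\otimes\det Q_{K}$.

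Consider an extension $0\to F\to\cO^{n}\to Q\to0$. As $Q$ has depth one, the kernel of $S^{n}\to Q$ is free. It equals $AS^{n}$ for a square matrix $A$, and it contains $fS^{n}$, so $AB=BA=f\cdot\mathrm{id}$ for a matrix $B$. The reductions modulo $f$ satisfy $\ker\bar{A}=\operatorname{im}\bar{B}$ and $\ker\bar{B}=\operatorname{im}\bar{A}$ (cf.\ \cite{Ei}). Since $F=\operatorname{im}\bar{A}$ and $Q=\operatorname{coker}\bar{A}$, we obtain an extension
\[
0\longrightarrow Q\overset{\bar{B}}{\longrightarrow}\cO^{n}\overset{\bar{A}}{\longrightarrow}F\longrightarrow0.
\]
Other choices multiply $A$ on both sides by elements of $GL_{n}(S)$ and give the same class. The kernel of $S^{n}\to F$ is $BS^{n}$, so a second application of the construction returns the first extension. Thus we have a bijection.

The determinant of $A$ divides $f^{n}$ and vanishes to order $\rho$ along each branch. Hence $\det A=\varepsilon f^{\rho}$ with $\varepsilon\in S^{\times}$. Let $S^{\prime}$ be the semilocalization of $S$ at the prime factors of $f$. It is a principal ideal domain with $S^{\prime}/(f)=K$, so there are $U,V\in GL_{n}(S^{\prime})$ with
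\[
A=U\begin{pmatrix}1_{n-\rho}&0\\0&f1_{\rho}\end{pmatrix}V,\qquad B=V^{-1}\begin{pmatrix}f1_{n-\rho}&0\\0&1_{\rho}\end{pmatrix}U^{-1},
\]
and $\det U\det V=\varepsilon$. The first $n-\rho$ columns of $\bar{U}$ form a basis of $F_{K}$, and the others give a basis of $Q_{K}$. Let $\omega$ be the resulting generator of $\det F_{K}\otimes\det Q_{K}$. The lattice of the first extension is $\cO\cdot(\det\bar{U})^{-1}\omega$. In the second extension the same bases are represented by the columns of $\bar{V}^{-1}$, so its lattice is $\cO\cdot(\det\bar{V})\,\omega$. The two coincide because $\bar{\varepsilon}\in\cO^{\times}$.
\end{proof}

\section{Parabolic Pairs}

We fix $r$, and real numbers $r^{-2}>\alpha_{1}>\dots>\alpha_{r}>0$ such that $1,\alpha_{1},\ldots,\alpha_{r}$ are linearly independent over $\mathbb{Q}$.

\begin{definition}
Let $I\subseteq\{1,\ldots,r\}$. A parabolic sheaf of type $(I,d)$ is a torsion-free sheaf $E$ of rank $\#I$ and degree $d$, with a filtration $0=E_{0}\subseteq\dots\subseteq E_{r}$ of its fibre at $x_{0}$, such that $\dim E_{i}/E_{i-1}$ is $1$ for $i\in I$ and $0$ otherwise. We put $\pdeg E=d+\sum_{i\in I}\alpha_{i}$, and we call $\mu(I,d)=\pdeg E/\#I$ the slope of $E$.
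\end{definition}

Morphisms are required to respect the filtrations. Saturated subsheaves and torsion-free quotients inherit filtrations, and $\pdeg$ is additive. We say that $E$ is \emph{stable} if its proper non-zero saturated subsheaves have smaller slope. We will use two facts.

\begin{itemize}
\item[(a)] Different types have different slopes. This follows from the independence of the $\alpha_{i}$.
\item[(b)] If $E\to E^{\prime}$ is an injective morphism and the ranks are equal, then $\pdeg E\leq\pdeg E^{\prime}$, with equality only for an isomorphism. Indeed, either the degree increases, which outweighs the $\alpha_{i}$, or the sheaves agree and $E_{i}\subseteq E_{i}^{\prime}$ for all $i$.
\end{itemize}

For $\tau\in\mathbb{R}$ we write $\theta(G)=\pdeg G-\tau\rk G$.

\begin{definition}
A pair is a parabolic sheaf $E$ with a non-zero section $s$. It is $\tau$-stable if $\theta(G)<0$ for every saturated $0\neq G\subseteq E$, and $\theta(E/G)>0$ for every saturated $G\neq E$ containing $s$. We denote by $n(I,d,\tau;\Lambda)$ the number of isomorphism classes of $\tau$-stable pairs of type $(I,d)$ with $E$ locally free and $\det E\cong\Lambda$.
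\end{definition}

Stable sheaves and $\tau$-stable pairs of a given type form bounded families, so they are finite in number. Stability of pairs of type $(I,d)$ can change only at the \emph{walls} $\tau=\mu(J,e)$, with $\emptyset\neq J\subseteq I$ and $e\in\ZZ$. These form a discrete set.

\begin{remark}
\label{simple}Let $(Q,s)$ be $\tau$-stable and let $F$ be stable of slope $\tau$. Applying (b) to the image of a morphism and its saturation, we see that all morphisms $F\to Q$ vanish, as do all morphisms $Q\to F$ and $Q\to Q$ that kill $s$. In particular $(Q,s)$ has no non-trivial automorphism. In the same way the endomorphisms of $F$ form a division algebra. It acts on a line $F_{i}/F_{i-1}$, so it equals $\Fq$.
\end{remark}

We now fix a wall $\tau=\mu(J,e)>\mu(I,d)$ with $J\subsetneq I$, and numbers $\tau^{-}<\tau<\tau^{+}$ close to it. In the rest of this section, $F$ runs over the stable parabolic sheaves of type $(J,e)$, and $(Q,s)$ over the $\tau$-stable pairs of type $(I\setminus J,d-e)$. Neither is assumed to be locally free.

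\begin{lemma}
\label{flip}(1) The pairs of type $(I,d)$ that are $\tau^{+}$-stable but not $\tau^{-}$-stable are the middle terms of the non-split extensions $0\to F\to(E,s)\to(Q,s)\to0$.

\noindent(2) Those that are $\tau^{-}$-stable but not $\tau^{+}$-stable are the middle terms of the non-split extensions $0\to(Q,s)\to(E,s)\to F\to0$.

In both cases the subsheaf on the left is determined by $(E,s)$.
\end{lemma}

\begin{proof}
A \emph{subobject} of $(E,s)$ is either $(G,0)$, with $G$ saturated, or $(G,s)$, with $G$ saturated and containing $s$. We give these the weights $\theta(G)$ and $\theta(G)-\theta(E)$, respectively. Stability says that all subobjects other than $(0,0)$ and $(E,s)$ have negative weight. As $\tau$ decreases, the weights of the first kind increase and those of the second kind decrease. Hence the pairs in (1) are those for which, at the wall, all these weights are $\leq0$, and zero is attained, but only by subobjects of the first kind. The same holds for (2) and the second kind.

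In case (1) let $(F,0)$ have weight zero, and put $Q=E/F$. Then $s\notin F$, since otherwise $(F,s)$ would have weight $-\theta(E)>0$. In case (2) let $(Q,s)$ have weight zero, and put $F=E/Q$. In both cases $F$ has type $(J,e)$ by (a). A subobject of $F$ or of $(Q,s)$ gives, by inclusion or inverse image, a subobject of $(E,s)$ of the same weight. For a proper non-zero one this weight is not zero, again by (a). So $F$ and $(Q,s)$ are stable. The extension does not split, since a splitting would give subobjects of weight zero of both kinds.

Conversely, take a non-split extension as in (1) or (2), and a subobject of its middle term. By (b), its weight is at most the weight of its intersection with the left term plus the weight of its saturated image in the right term. Both are $\leq0$. If its weight is zero, then the subobject is zero, the whole pair, the left term, or it maps isomorphically onto the right term. The last case is excluded because the extension does not split.
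\end{proof}

\begin{proposition}
\label{wall}There is an integer $\beta$, depending only on $g$ and on the types, such that modulo $q-1$
\[
n(I,d,\tau^{-};\Lambda)-n(I,d,\tau^{+};\Lambda)\equiv{\sum}^{\prime}\beta+{\sum}^{\prime\prime}\,\frac{u_{\Lambda}(F,Q)-u_{\Lambda}(Q,F)}{q-1}.
\]
The first sum runs over the $F$ and $(Q,s)$ for which $F\oplus Q$ is locally free of determinant $\Lambda$. The second runs over those for which $F\oplus Q$ is not locally free.
\end{proposition}

\begin{proof}
Fix $F$ and $(Q,s)$. An extension of sheaves $0\to F\to E\to Q\to0$ with a lift of $s$ is the same as an extension of $Q/\cO s$ by $F$. Its local class is given by the linear map
\[
\Ext^{1}(Q/\cO s,F)\longrightarrow\bigoplus_{x}\Ext^{1}(\widehat{Q}_{x},\widehat{F}_{x}).
\]
This map is onto, by (\ref{local}) for $Q/\cO s$ and because $\mathcal{E}xt^{1}(\cO,F)=0$. The filtrations of the fibre of $E$ that induce the given ones form an affine space of dimension $\kappa=\#\{(j,i)\in J\times(I\setminus J):j>i\}$. The automorphism group of the extension is the group $\Hom(Q/\cO s,F)$ of all sheaf homomorphisms, and it acts freely on these filtrations by Remark \ref{simple}. Therefore the number of classes of extensions as in Lemma \ref{flip} (1), split or not, with a given local class is a fixed power $q^{a}$, $a\geq0$. The same argument with $\Ext^{1}(F,Q)$ gives a power $q^{b}$ in case (2).

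By Lemma \ref{flip} and Remark \ref{simple}, the pairs that change stability correspond to the orbits of $\operatorname{Aut}F=\Fq^{\times}$ on the non-split classes. This action is free, since stable pairs have no automorphisms.

If $F\oplus Q$ is not locally free, no split class has a locally free middle term. The contribution of $F$ and $(Q,s)$ is then
\[
q^{b}\,\frac{u_{\Lambda}(F,Q)}{q-1}-q^{a}\,\frac{u_{\Lambda}(Q,F)}{q-1},
\]
and both fractions are integers. This gives the second sum.

If $F\oplus Q$ is locally free, there is one local class, and every $E$ is locally free of determinant $\det F\otimes\det Q$. When this is $\Lambda$, the contribution is $(q^{b}-q^{a})/(q-1)\equiv b-a$. The groups $\Ext^{2}(Q/\cO s,F)$ and $\Ext^{2}(F,Q)$ vanish, so
\[
a=\chi(F)-\chi(Q^{\vee}\otimes F)+\kappa,\qquad b=-\chi(F^{\vee}\otimes Q)+\rk F\rk Q-\kappa.
\]
By Riemann--Roch, $\beta=b-a$ depends only on $g$ and the types.
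\end{proof}

\section{Stable Bundles on Planar Curves}

\begin{lemma}
\label{universal}For $\gcd(r,d)=1$ there is a polynomial $\Psi\in\ZZ[1/r!][c_{0},\ldots,c_{g-1}]$, depending only on $g$, $r$ and $d$, such that
\[
\#N_{X}(r,\Lambda)(\Fq)=\Psi(\Delta_{X})\quad\text{in }\ZZ[1/r!]/(q-1)
\]
for every $q$, every planar curve $X$ of genus $g$ over $\Fq$ and every $\Lambda\in\Pic^{d}(X)$.
\end{lemma}

\begin{proof}
We call a quantity \emph{universal} if its image in $\ZZ[1/r!]/(q-1)$ is given by a polynomial in the $c_{i}$ that does not depend on $q$, $X$ or $\Lambda$. The numbers $h$ and $D_{n}$ are universal. For any type $(I,d)$, coprime or not, let $m(I,d;\Lambda)$ be the number of stable parabolic vector bundles of determinant $\Lambda$. We prove by induction on $k=\#I$ that $m(I,d;\Lambda)$ and
\[
\nu(I,d,\tau)=\sum_{\Lambda\in\Pic^{d}(X)}n(I,d,\tau;\Lambda)
\]
are universal, whenever $\tau$ is not a wall for $I$.

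There are no $\tau$-stable pairs for $\tau<\mu(I,d)$, so we assume $\tau>\mu(I,d)$. For $k=1$ we have $m=1$ and $\nu=D_{d}$. Let $k\geq2$. The saturation of $\cO s$ has degree $\geq0$, so there are no $\tau$-stable pairs for $\tau>|d|+1$. We let $\tau$ decrease from this value. At each wall the second sum of Proposition \ref{wall} vanishes, by Lemma \ref{symmetry}. By induction $m(J,e;\Lambda^{\prime})$ has a universal value $m(J,e)$, independent of $\Lambda^{\prime}$, so the first sum is $\beta\,m(J,e)\,\nu(I\setminus J,d-e,\tau)$. This is universal, since by (a) $\tau$ is not a wall for $I\setminus J$. Thus $n(I,d,\tau;\Lambda)$ is universal, and so is $\nu$, which is congruent to $h$ times it.

For $\tau$ just above $\mu(I,d)$, a pair $(E,s)$ is $\tau$-stable exactly when $E$ is stable. If moreover $d>k(2g-1)$, then $E$ has no non-zero map to the dualizing sheaf, so $h^{0}(E)=d+k(1-g)$. Each $E$ gives $(q^{h^{0}(E)}-1)/(q-1)$ pairs, and therefore
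\[
\left(d+k(1-g)\right)m(I,d;\Lambda)
\]
is universal. Tensoring with $\cO(x_{0})$ gives $m(I,d;\Lambda)=m(I,d+k;\Lambda(kx_{0}))$. Subtracting the expressions for $d$ and $d+k$, we see that $k\,m(I,d;\Lambda)$ is universal for large $d$, and hence for all $d$. As $k$ is invertible, the induction is complete.

Finally let $I=\{1,\ldots,r\}$ and $\gcd(r,d)=1$. Since $\alpha_{1}<r^{-2}$, a parabolic bundle is stable if and only if its underlying bundle is. The number of complete flags in $\Fq^{r}$ is congruent to $r!$, so $m(I,d;\Lambda)\equiv r!\,\#N_{X}(r,\Lambda)(\Fq)$.
\end{proof}

\begin{theorem}
\label{main}Let $X$ be a planar curve over a finite field $\Fq$ of any characteristic. Let $\gcd(r,d)=1$ and $\Lambda\in\Pic^{d}(X)$. Then
\[
\#N_{X}(r,\Lambda)(\Fq)=\lambda_{r,d}(\Delta_{X})\quad\text{in }\ZZ[1/r!]/(q-1).
\]
\end{theorem}

\begin{proof}
We identify $\Psi$ by testing Lemma \ref{universal} on smooth curves. Fix a prime $\ell>r$. Level $\ell^{m}$ structures give a connected Galois cover, with group $GSp_{2g}(\ZZ/\ell^{m})$, of the moduli stack of smooth pointed curves of genus $g$ over $\ZZ[1/\ell]$ (see \cite[Section 5]{DM}). By Chebotarev's theorem \cite{Se}, the conjugates of the Frobenius elements of such curves over finite fields are dense in $GSp_{2g}(\ZZ_{\ell})$.

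For $\gamma\in GSp_{2g}(\ZZ_{\ell})$, let $R(\gamma)$ be the right side of (\ref{HN}), with $\det(1-T\gamma)$ in place of $P_{X}$ and the multiplier of $\gamma$ in place of $q$. This function is continuous where the multiplier is not a root of unity. Take $\varphi\in Sp_{2g}(\ZZ_{\ell})$ and $t\in1+\ell\ZZ_{\ell}$ with $t\neq1$, and put $\Delta=T^{-g}\det(1-T\varphi)$. Let $X$ be a smooth curve over $\Fq$ whose Frobenius $\gamma$ is close to $t\varphi$. Then $(q-1)\ZZ_{\ell}=(t-1)\ZZ_{\ell}$, and $\Delta_{X}\equiv\Delta$ modulo this ideal. By (\ref{HN}) and Lemma \ref{universal} we have $R(\gamma)\in\Psi(\Delta)+(t-1)\ZZ_{\ell}$. Letting $\gamma$ tend to $t\varphi$, we get
\[
t^{(r^{2}-1)(g-1)}H_{r,d}(\Delta,t)\in\Psi(\Delta)+(t-1)\ZZ_{\ell}.
\]
Hence the rational function $H_{r,d}(\Delta,t)$ is regular at $t=1$, with value $\Psi(\Delta)$.

The Laurent coefficients of $H_{r,d}$ at $t=1$ are polynomials in $c_{0},\ldots,c_{g-1}$. The points $(c_{0},\ldots,c_{g-1})$ that come from $Sp_{2g}(\ZZ_{\ell})$ are Zariski dense in affine space. So the limit in Definition \ref{deflambda} always exists, and $\lambda_{r,d}=\Psi$.
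\end{proof}

\begin{corollary}
\label{euler}Let $X$ be a planar curve over an algebraically closed field of any characteristic. Let $\gcd(r,d)=1$ and $\Lambda\in\Pic^{d}(X)$. Then
\[
\chi\left(N_{X}(r,\Lambda)\right)=\lambda_{r,d}(\Delta_{X}).
\]
\end{corollary}

\begin{proof}
We spread out $X$, $x_{0}$ and $\Lambda$ over a finitely generated ring. Over a dense open set the fibres are planar curves, and the Euler characteristics of $N$ and of the $\Div^{n}$, $n\leq2g$, are constant. So we may assume that everything is defined over $\Fq$. Fix a prime $\ell>r$ not dividing $q$, and $j\geq1$. If $m$ is divisible enough, then $q^{m}\equiv1$ modulo $\ell^{j}$, and the $m$-th power of Frobenius is the identity modulo $\ell^{j}$ on a lattice in the compactly supported cohomology of each of these varieties $V$. Thus $\#V(\mathbb{F}_{q^{m}})\equiv\chi(V)$ modulo $\ell^{j}$. Theorem \ref{main} over $\mathbb{F}_{q^{m}}$ now gives the assertion modulo $\ell^{j}$, for every $j$.
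\end{proof}

By (\ref{product}), the Euler characteristic over $\CC$ is therefore an explicit function of $\chi(X_{\mathrm{reg}})$ and the monodromy zeta functions of the singular points.

\begin{corollary}
In the situation of Corollary \ref{euler}, assume that $X$ is not rational, or that it has a singular point with several branches. Then $\chi(N_{X}(r,\Lambda))=c_{1}^{r-1}$.
\end{corollary}

\begin{proof}
The group $\Pic^{0}(X)$ is not unipotent, so $c_{0}=\chi(\Pic^{0}(X))=0$. Each of the $r-1$ values of $\Delta_{X}$ in a term of $H_{r,d}$ then has a double zero at $t=1$. Hence $\lambda_{r,d}(\Delta_{X})=c_{1}^{r-1}\lambda_{r,d}(z^{2})$. An elliptic curve has $\Delta=z^{2}$ and its moduli space is a point \cite{At}, so $\lambda_{r,d}(z^{2})=1$.
\end{proof}

\section{Rank Two and Arbitrary Singularities}

Without planarity the additional terms in Proposition \ref{wall} need not cancel. In rank two their total does not depend on the degree, and this is enough.

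\begin{theorem}
\label{ranktwo}Let $X$ be a curve with arbitrary singularities, and let $\Lambda$ have odd degree. Over $\Fq$ we have $2\,\#N_{X}(2,\Lambda)(\Fq)\equiv2c_{1}$ modulo $q-1$. Over an algebraically closed field,
\[
\chi\left(N_{X}(2,\Lambda)\right)=\tfrac{1}{2}\Delta_{X}^{\prime\prime}(1).
\]
\end{theorem}

\begin{proof}
Put $N=\#N_{X}(2,\Lambda)(\Fq)$. This number does not change when $\Lambda$ is replaced by $\Lambda(2x_{0})$, so we may take $d=2k+1$ large. We use pairs without filtrations. The walls above $d/2$ are the integers $e$. The sheaves $F$ and $Q$ have rank one and degrees $e$ and $i=d-e\leq k$. They are automatically stable and have only scalar endomorphisms. Thus Lemma \ref{flip} and Proposition \ref{wall} hold with the same proofs, now with $a=i$ and $b=d-2i+g-1$ in the locally free case.

For a torsion-free sheaf $Q$ of rank one we put
\[
w(Q)=\sum_{F}\frac{u_{\Lambda}(F,Q)-u_{\Lambda}(Q,F)}{q-1}\in\ZZ,
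\]
where $F$ runs over the torsion-free sheaves of rank one for which $F\oplus Q$ is not locally free. The number of pairs $(Q,s)$ on a given $Q$ is congruent to $h^{0}(Q)$. Crossing all the walls, we obtain
\begin{equation}
(d+2-2g)N\equiv\sum_{i=0}^{k}(d+g-1-3i)D_{i}+\sum_{i=0}^{k}\ \sum_{\deg Q=i}h^{0}(Q)\,w(Q).\label{two}
\end{equation}

By (\ref{twist}), $w(Q)$ does not depend on $\Lambda$ or on its degree. Let $\sigma_{i}$ be the sum of the $u_{\Lambda}(F,Q)$ over all $F,Q$ as above with $\deg Q=i$. Twisting $Q$ by $\cO(x_{0})$ and $F$ by $\cO(-x_{0})$ shows that $\sigma_{i}$ is independent of $i$. Hence
\[
\sum_{\deg Q=i}w(Q)=\frac{\sigma_{i}-\sigma_{d-i}}{q-1}=0.
\]
For $i>2g-2$ every $Q$ of degree $i$ has $h^{0}(Q)=i+1-g$. So the last term of (\ref{two}) is the same for all large $d$.

We subtract (\ref{two}) from the same congruence for $d+2$, and use $D_{k+1}\equiv(k+2-g)h$. The result is
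\[
2N\equiv2\sum_{i=0}^{k}D_{i}-(k+1-g)(k+2-g)h=2\sum_{i=0}^{k}\left(D_{i}-h\max(0,i+1-g)\right).
\]
Modulo $q-1$, the terms of the last sum are the coefficients of a polynomial $W(T)$ with $(1-T)^{2}W(T)=P_{X}(T)-hT^{g}$. Thus $\Delta_{X}=h+(T-1)^{2}T^{-g}W(T)$, and $W(1)=c_{1}$. This proves the congruence. The second assertion follows as in Corollary \ref{euler}.
\end{proof}

\begin{corollary}
\label{gaps}Over $\CC$, the number $\chi(N_{X}(2,\Lambda))$ is determined by the genus of the normalization and the semigroups $S_{x}$ of the singular points. If $X$ is rational and its singular points are unibranch, with singularity degrees $\delta_{x}$, then
\[
\chi\left(N_{X}(2,\Lambda)\right)=\sum_{x}\bigg(\sum_{n\in\mathbb{N}\setminus S_{x}}n-\binom{\delta_{x}}{2}\bigg).
\]
\end{corollary}

\begin{proof}
The first assertion follows from (\ref{product}). For a branch, $\chi(Z(T,\cO_{x}))=\sum_{n\in S_{x}}T^{n}$. In the second case $\Delta_{X}$ is therefore the product of the factors $T^{-\delta_{x}}(1+(T-1)\sum_{n\in\mathbb{N}\setminus S_{x}}T^{n})$. Each has value $1$ and derivative $0$ at $T=1$, and its next Taylor coefficient is the term in brackets.
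\end{proof}

\section{Monodromy and Casson Invariants}

Let $X$ be a planar curve over $\CC$, and put $R=\CC[\![s]\!]$ and $K=\CC(\!(s)\!)$. Deforming each local equation $f=0$ to $f=s$ gives a flat projective family $\mathcal{X}$ over $R$, with special fibre $X$ and regular total space. We fix any family with these properties, and an extension of $\Lambda$ to it. Let $\varphi$ be the monodromy, that is, the standard topological generator of $\operatorname{Gal}(\overline{K}/K)$.

We use the trace formula of Nicaise and Sebag (\cite{NS}, \cite{Ni}) in the following form. Let $\mathcal{V}$ be a smooth separated $R$-scheme of finite type, with proper generic fibre, such that $\mathcal{V}(R)=\mathcal{V}(K)$. Then the Euler characteristic of the special fibre is the Lefschetz number of $\varphi$ on $\mathcal{V}_{\overline{K}}$. The next proof is the analogue for bundles of the argument given for divisors in \cite{KOW}.

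\begin{theorem}
\label{monodromy}For $\gcd(r,d)=1$,
\[
\chi\left(N_{X}(r,\Lambda)\right)=\sum_{i}(-1)^{i}\operatorname{Tr}\left(\varphi\mid H^{i}(N_{\mathcal{X}_{\overline{K}}}(r,\Lambda),\mathbb{Q}_{\ell})\right).
\]
\end{theorem}

\begin{proof}
Let $\mathcal{M}$ be the relative moduli space of stable torsion-free sheaves of rank $r$ and degree $d$. It is projective over $R$. Let $\mathcal{N}\subseteq\mathcal{M}$ be the locus of vector bundles with determinant $\Lambda$. It is smooth over $R$, since the obstructions lie in an $H^{2}$ on a curve. Its generic fibre is projective, and its special fibre is $N_{X}(r,\Lambda)$.

A $K$-point of $\mathcal{N}$ extends to an $R$-point of $\mathcal{M}$. As $R$ is strictly henselian, this point comes from an $R$-flat sheaf $\mathcal{E}$ on $\mathcal{X}$ with torsion-free fibres. The sheaf $\mathcal{E}$ has depth two at the closed points of the regular surface $\mathcal{X}$, so it is locally free. The line bundle $\det\mathcal{E}\otimes\Lambda^{-1}$ is trivial on the generic fibre. It is then trivial, because $X$ is a prime principal divisor. Hence $\mathcal{N}(R)=\mathcal{N}(K)$, and the trace formula applies.
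\end{proof}

\begin{remark}
By the theorem of Narasimhan and Seshadri, the moduli space of a smooth curve is a space of $SU(r)$-representations of the fundamental group of the punctured curve. The Lefschetz number of a mapping class on it is Frohman's invariant \cite{Fr}. Together with \cite{CDG} and the formula for this invariant in \cite{BN}, Theorem \ref{monodromy} gives a second route to Corollary \ref{euler} over $\CC$. It does not give Theorems \ref{main} and \ref{ranktwo}. In characteristic $p$ the trace formula fails without tameness \cite{Ni}, and a non-planar curve does not lie on a regular surface.
\end{remark}

\section{\label{examples}Examples}

In this section $X$ is a rational curve over $\CC$ with one singular point, whose completed local ring is $\cO$. We write $\chi_{r,d}=\chi(N_{X}(r,\Lambda))$.

\subsection{Example}

Let $\cO=\CC[\![x,y]\!]/(x^{a}-y^{b})$ with $\gcd(a,b)=1$. Corollary \ref{gaps} gives $\chi_{2,1}=(a^{2}-1)(b^{2}-1)/24$, which is the Casson invariant of the torus knot. For $(a,b)=(2,5)$ we have $\Delta_{X}=1+3z^{2}+z^{4}$ and $\chi_{3,1}=11$. For $(a,b)=(3,4)$ we have $\Delta_{X}=1+5z^{2}+5z^{4}+z^{6}$ and $\chi_{3,1}=35$.

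\subsection{Example}

Let $\cO=\CC[\![x,y]\!]/(y^{2}-x^{4})$. Then $\chi(Z(T,\cO))=1+T^{2}$ and $\chi(X_{\mathrm{reg}})=0$, so $\Delta_{X}=2z^{2}+z^{4}$. Hence $\chi_{r,d}=2^{r-1}$ for all coprime $r$ and $d$.

\subsection{Example}

Let $\cO=\CC[\![t^{3},t^{4},t^{5}]\!]$, the last example of \cite{MZ}, with semigroup $S=\{0,3,4,\ldots\}$. Here $\Delta_{X}=T^{-2}(1-T+T^{3})$, and Theorem \ref{ranktwo} gives $\chi_{2,1}=2$. We show that
\[
\chi_{3,1}=6,\qquad\chi_{3,2}=5.
\]

We have $X=\operatorname{Spec}\CC[t^{3},t^{4},t^{5}]\cup\{\infty\}$, and we take $\Lambda=\cO_{X}(d\infty)$. The group $\CC^{\times}$ acts on the moduli space, and it suffices to compute the Euler characteristic of the fixed locus. A fixed stable bundle has an equivariant structure, unique up to a character. Let $V$ be its fibre at $t=1$. Over the affine part it is the free module on $e_{i}t^{h_{i}}$, where $e_{1},e_{2},e_{3}$ is a basis of $V$ and $0=h_{1}\leq h_{2}\leq h_{3}$. At $\infty$ it is given by a $\ZZ$-filtration of $V$. Up to a shift, this is a flag $p\subset l\subset V$ with multiplicities $a,b\geq0$.

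For a proper non-empty $I\subset\{1,2,3\}$, let $V_{I}$ be the span of the $e_{i}$ with $i\in I$. Let $m_{I}$ be the number of integers $n$ with $\{i:n-h_{i}\in S\}=I$. Counting sections of each weight shows that the saturated subsheaf defined by $U\subseteq V$ has degree
\[
\sum_{I}m_{I}\dim(U\cap V_{I})+a\dim(U\cap p)+b\dim(U\cap l)+c\dim U,
\]
for an integer $c$ independent of $U$. The maximal destabilizing subsheaf is equivariant, so stability can be tested on these subsheaves.

The automorphism group of the graded module, modulo scalars, has dimension $2+\#\{(i,j):i\neq j,\ h_{j}-h_{i}\in S\}$. It acts freely on the stable flags, so its dimension is at most $3$. This leaves four values of $(h_{1},h_{2},h_{3})$. For a general flag, the inequalities for $U=V_{I}$, $p$, $l$, $l\cap V_{ij}$ and $p+V_{i}$ have the following solutions $(a,b)$, listed according to $d$ modulo $3$.
\[
\begin{array}{c|ccccc|c|c}
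(h_{1},h_{2},h_{3})&m_{1}&m_{2}&m_{3}&m_{12}&m_{13}&d\equiv1&d\equiv2\\\hline
(0,1,3)&1&1&0&2&1&(3,1)&(2,2)\\
(0,2,3)&2&1&0&1&1&(2,2)&(1,3)\\
(0,2,4)&2&1&0&2&1&(3,2)&(2,3)\\
(0,1,2)&2&1&1&1&0&(1,3),\ (2,1)&(1,2)
\end{array}
\]
In all rows $m_{23}=0$. In the first three rows the stable flags form one open orbit. In the last row the group is a two-dimensional torus, and the general flags give a projective line minus three points. There are six further free orbits, each defined by one incidence $p\subset V_{ij}$ or $V_{i}\subset l$. Two of them are stable for $(a,b)=(1,3)$, and three are stable for each of $(2,1)$ and $(1,2)$. Therefore $\chi_{3,1}=3+1+2=6$ and $\chi_{3,2}=3+2=5$. (For $S=\langle2,5\rangle$ the same count gives $11$, in agreement with Corollary \ref{euler}.)

Since $\lambda_{3,1}=\lambda_{3,2}$, Corollary \ref{euler} does not extend to this curve. Nor are $6$ and $5$ the two $SU(3)$ Casson invariants of any mapping class, because on a smooth curve duality identifies the two moduli spaces.

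\end{document}
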